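\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Stability of the second order HUP beyond the spectral gap]
{Optimal stability of second order Heisenberg Uncertainty Principles:
beyond the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal stability constant of the scale invariant second order
Heisenberg Uncertainty Principle with the weights $|x|^{-2a}$ and $|x|^{2+2a}$,
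for real-valued functions, for all $N\geq2$ and all $a>-1$. In the range of $a$
where the problem was open, the constant is strictly larger than the spectral
gap. The main step is the exact solution of the radial problem: its constant is
the root of an explicit scalar equation, and its extremal is explicit and
unique up to symmetries. For $a=0$ we strengthen the stability theorem of Do,
Lam and Lu in two ways. Each spherical mode receives its own optimal constant,
and the gradient distance can be replaced by a larger, second order one. We
also find the optimal stability constants of the $L^2$-Caffarelli--Kohn--Nirenberg
inequalities and of a family of fractional uncertainty principles for
real-valued functions.
\end{abstract}
\maketitle

\section{Introduction}

A stability estimate for a sharp inequality bounds the deficit from below by the
distance to the set of optimizers. For the Sobolev inequality, such an estimate
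was asked for by Brezis and Lieb \cite{BL85} and proved by Bianchi and Egnell
\cite{BE91}. Its best constant is a delicate object. Dolbeault, Esteban,
Figalli, Frank and Loss \cite{DEFFL} found its order in high dimensions, and
K\"onig \cite{Kon23} showed that it is not the spectral gap of the linearized
problem. In this article we meet a stability constant which is not a spectral
gap either, and we compute it exactly. \emph{All functions are real-valued
unless stated otherwise, and $N\geq2$.}

Our subject is the Heisenberg Uncertainty Principle (HUP). The stability of its
first order form $\|\nabla u\|_2\||x|u\|_2\geq\frac N2\|u\|_2^2$ is due to
McCurdy and Venkatraman \cite{MV21}; explicit constants were given by Fathi
\cite{F21}, and the optimal one by Cazacu, Flynn, Lam and Lu \cite{CFLL24}. The
second order HUP of Cazacu, Flynn and Lam \cite{CFL22}, which is the HUP for the
curl-free field $\nabla u$, is the case $a=0$ of the sharp inequality
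\begin{equation}\label{HUP}
\delta_a(u):=\big\||x|^{-a}\Delta u\big\|_2\,\big\||x|^{1+a}\nabla u\big\|_2
-\frac{N+4a+2}{2}\,\|\nabla u\|_2^2\geq0,\qquad a>-1;
\end{equation}
see \cite{CFL23,DN26}. We consider it on the space
\[
X_a:=\big\{u\in H^1_{\rm loc}(\R^N):\ \Delta u\in L^1_{\rm loc}(\R^N),\quad
|x|^au,\ \nabla u,\ |x|^{1+a}\nabla u,\ |x|^{-a}\Delta u\in L^2\big\},
\]
which contains every $u\in C_0^\infty(\R^N)$ with $\delta_a(u)<\infty$. The set
of optimizers and the distance to it are
\[
E_a:=\big\{ce^{-\lambda|x|^{2+2a}}:c\in\R,\ \lambda>0\big\},\qquad
d_a(u):=\inf_{u^*\in E_a}\|\nabla(u-u^*)\|_2 .
\]

For $a=0$, stability was first proved by Duong and Nguyen \cite{DN25}. Do, Lam
and Lu \cite{DLL} proved the following estimate and characterized the best
constant variationally. Huang and Ye \cite{HY25} showed that the explicit lower
bound of \cite{DLL} is its exact value, and that it is attained.

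\begin{theorema}\label{A}
Let $C(N)=\sqrt{N^2+4N-4}-N$. Then $\delta_0(u)\geq\frac{C(N)}2\,d_0^2(u)$ for
all $u\in X_0$, and the constant is optimal.
\end{theorema}

Do, Lam, Lu and Nguyen \cite{DLLNb} observed that the Fourier transform turns
Theorem \ref{A} into a case of their stability theorem \cite{DLLNa} for the first
order Caffarelli--Kohn--Nirenberg (CKN) inequalities. They deduced fractional
versions of it, as well as chains of remainder terms whose constants are
successive spectral gaps. Weighted second order versions were studied in
\cite{Chen,DN26}, and by Do, Duong, Lam, Lu and Nguyen \cite{DDLLN}, whose
result is the closest to ours. To state it, we attach to any $s>0$ and
$\nu\geq0$ the numbers
\begin{equation}\label{par}
\Lambda=\nu+\frac s2,\qquad q=1+\frac{2\nu}s,\qquad
\gamma_k=\sqrt{\nu^2+k(k+N-2)}-\nu\quad(k\geq0).
\end{equation}
In connection with \eqref{HUP} we always take
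\begin{equation}\label{para}
s=2+2a,\quad \nu=\frac N2+a,\qquad\text{so that}\qquad
\Lambda=\frac{N+4a+2}2,\quad q=2+\frac{N-2}{2+2a}\geq2 .
\end{equation}

\begin{theorema}[\cite{DDLLN}]\label{B}
For $a>-1$ and $u\in C_0^\infty(\R^N)$, one has
$\delta_a(u)\geq\min\{s,\gamma_1\}\,d_a^2(u)$. The constant is optimal when
$\gamma_1\leq s$, that is, when
$a\geq a_*(N):=\frac18\big(\sqrt{N^2+4N-4}-N-6\big)$.
\end{theorema}

The optimal constant for $-1<a<a_*(N)$ is left open in \cite{DDLLN}. The
obstacle is the following. The sharp results above are proved by fixing the
scale, which turns the deficit into a quadratic form. The number $\gamma_k$ is
the gap of this form on spherical harmonics of degree $k$, and $s$ is its gap on
radial functions. However, the radial eigenfunction responsible for $s$ is
tangent to $E_a$. The radial problem is therefore not an eigenvalue problem: one
has to compare $u$ with the optimizers at all scales simultaneously.

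Our main purpose is to solve this problem. For $q\geq1$, let
$w_n=q(q+1)\cdots(q+n-1)/n!$, $w_0=1$, and define $\mu_q\in(1,2)$ as the solution
$\mu$ of
\begin{equation}\label{mu}
\max_{0\leq\xi<1}\ (1-\xi)^q\sum_{n\ \mathrm{odd}}\frac{\mu}{\mu-n}\,w_n\xi^n=1 .
\end{equation}
Let $p_q$ be the point at which this maximum is attained. We write $u_k$ for the
component of $u$ in the spherical harmonics of degree $k$, so that $u_0$ is the
spherical mean of $u$, and $L_n^{(\alpha)}$ for the Laguerre polynomials.

\begin{theorem}\label{T1}
Let $a>-1$. For all $u\in X_a$,
\begin{equation}\label{modes}
\delta_a(u)\geq s\mu_q\,d_a^2(u_0)+\sum_{k\geq1}\gamma_k\|\nabla u_k\|_2^2 .
\end{equation}
Each of the constants $s\mu_q,\gamma_1,\gamma_2,\dots$ is optimal and attained.
Consequently,
\begin{equation}\label{best}
\delta_a(u)\geq\min\{s\mu_q,\gamma_1\}\,d_a^2(u),
\end{equation}
and this constant is optimal and attained for every $N\geq2$ and every $a>-1$.
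A radial function $u\notin E_a$ gives equality in \eqref{modes} if and only if
it is a nonzero multiple of a dilate of the radial function $\Psi\in X_a$ with
\begin{equation}\label{Psi}
\Psi'(r)=r^{s-1}e^{-r^s/s}\sum_{n\ \mathrm{odd}}
\frac{p_q^{\,n/2}}{\mu_q-n}\,L_n^{(q-1)}\Big(\frac{2r^s}s\Big).
\end{equation}
\end{theorem}

The new constant lies in a short interval, uniformly in the parameters.

\begin{theorem}\label{T2}
For each $q\geq1$, the numbers $\mu_q$ and $p_q$ exist and are unique. They
satisfy $0<p_q<\frac1{q+1}$ and
\begin{equation}\label{crit}
\frac{qp_q}{1-p_q}=\frac{\mu_q}2\Big[1+\Big(\frac{1-p_q}{1+p_q}\Big)^q\Big].
\end{equation}
Moreover, $1.3<\mu_q<1.536$, and $\mu_q>\frac{11}8$ if $q\geq2$.
\end{theorem}

Thus \eqref{best} is strictly stronger than Theorem \ref{B} on the whole range
$-1<a<a_*(N)$. Theorem \ref{T1} is new also for $a=0$, where it reads
\[
\delta_0(u)\geq2\mu_{\frac{N+2}2}\,d_0^2(u_0)
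+\sum_{k\geq1}\frac{\sqrt{N^2+4k(k+N-2)}-N}{2}\,\|\nabla u_k\|_2^2 .
\]
Since $d_0^2(u)=d_0^2(u_0)+\sum_{k\geq1}\|\nabla u_k\|_2^2$, Theorem \ref{A}
amounts to replacing every coefficient by the smallest one, $C(N)/2<1$. The
coefficients with $k\geq1$ are known \cite{DLLNb,HY25}. For the radial one, the
spectral gap gives $2$, whereas the true value lies between $2.75$ and $3.072$.

Let us describe the proof. The Hankel transform, used as in \cite{DDLLN}, and
the Laguerre expansion, used as in \cite{DLLNa}, reduce Theorem \ref{T1} to an
inequality for sequences. The optimizers become the multiples of the vectors
\[
\kk(t)=\big(\sqrt{w_n}\,t^n\big)_{n\geq0}\in\ell^2,\qquad -1<t<1,
\]
which are the $SU(1,1)$ coherent states with real parameter (see, e.g.,
\cite{Frank}). The heart of the paper is the next result.

\begin{theorem}\label{T3}
Let $q\geq1$. Every real sequence $c=(c_n)_{n\geq0}$ with $\sum nc_n^2<\infty$
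satisfies
\begin{equation}\label{seq}
\sum_{n\geq0}nc_n^2\geq\mu_q\inf_{\lambda\in\R,\ |t|<1}\|c-\lambda\kk(t)\|_{\ell^2}^2 .
\end{equation}
Equality holds if and only if $c$ is a multiple of $\kk(0)$ or of $\psi$, where
\[
\psi_n=\frac{\mu_q}{\mu_q-n}\sqrt{w_n}\,p_q^{\,n/2}\quad(n\text{ odd}),\qquad
\psi_n=0\quad(n\text{ even}).
\]
\end{theorem}

Inequality \eqref{seq} compares a quadratic form having two positive directions
with a supremum of squares of linear functionals. We construct a path of test
functionals, each built from at most two coherent states, and select the one
suited to a given $c$ by the intermediate value theorem.

Our second improvement of Theorem \ref{A} concerns the distance. Estimates in
the energy norm were obtained in \cite{CFLL24} for the first order HUP at a
fixed scale. The following one is scale invariant, and it contains Theorems
\ref{A} and \ref{B} with no loss in the constant.

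\begin{theorem}\label{T4}
Let $a>-1$ and $\gamma=\min\{s,\gamma_1\}$. For each $u\in X_a$ there is
$u^*\in E_a$ with
\begin{equation}\label{energy}
\delta_a(u)\geq\frac{\gamma}{\Lambda+\gamma}\big\||x|^{-a}\Delta(u-u^*)\big\|_2
\big\||x|^{1+a}\nabla(u-u^*)\big\|_2\geq\gamma\|\nabla(u-u^*)\|_2^2 .
\end{equation}
If $a\geq a_*(N)$, the constant in the first inequality is optimal. In
particular, for $a=0$ its optimal value is $\frac{C(N)}{N+2+C(N)}$.
\end{theorem}

We do not claim optimality in \eqref{energy} for $a<a_*(N)$. For $a=0$, Theorems
\ref{T1} and \ref{T4} are also statements about the curl-free field
$\mathbf U=\nabla u$, because $\|\nabla\mathbf U\|_2=\|\Delta u\|_2$.

Theorem \ref{T3} applies equally to the first order $L^2$-CKN inequalities, whose
best constants were found by Catrina and Costa \cite{CC09}. We exclude only the
Hardy case $\alpha=\beta+1$, in which there are no optimizers.

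\begin{theorem}\label{T5}
Let $\alpha,\beta\in\R$, $\alpha\neq\beta+1$, and use \eqref{par} with
$s=|\beta+1-\alpha|$ and $\nu=|N-2-2\beta|/2$. Let $Z$ be the completion of
$C_0^\infty(\R^N\setminus\{0\})$ for the norm
$\||x|^{-\beta}\nabla u\|_2+\||x|^{-\alpha}u\|_2$. Then, for all $u\in Z$,
\[
\big\||x|^{-\beta}\nabla u\big\|_2\big\||x|^{-\alpha}u\big\|_2
-\Lambda\int_{\R^N}\frac{u^2\,dx}{|x|^{\alpha+\beta+1}}
\geq\min\{s\mu_q,\gamma_1\}\inf_{u^*}\int_{\R^N}\frac{|u-u^*|^2}{|x|^{\alpha+\beta+1}}\,dx,
\]
where $u^*$ runs over the elements of $Z$ for which the left-hand side vanishes.
The constant is optimal and attained.
\end{theorem}

In \cite[Theorem 1.1]{DLLNa} this estimate is proved with the constant
$\min\{s,\gamma_1\}$, which is stated there to be sharp. For complex-valued
functions it is sharp; see Remark \ref{Rc}. For real-valued functions, Theorem
\ref{T5} shows that the sharpness statement has to be corrected whenever
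$s<\gamma_1$. In the same way, the following result improves, for real-valued
functions and $s<C(N)/2$, the constant $\min\{s,C(N)/2\}$ obtained in
\cite{DLLNb} in the complex setting.

\begin{theorem}\label{T6}
Let $s>0$, and let $g_\lambda$ be the inverse Fourier transform of
$e^{-\lambda|\xi|^s}$. For all real Schwartz functions $u$,
\begin{multline*}
\|(-\Delta)^{s/2}u\|_2\big\||x|\nabla u\big\|_2-\frac{N+s}2\|(-\Delta)^{s/4}u\|_2^2\\
\geq\min\Big\{s\mu_{1+N/s},\frac{C(N)}2\Big\}
\inf_{c\in\R,\ \lambda>0}\|(-\Delta)^{s/4}(u-cg_\lambda)\|_2^2,
\end{multline*}
and the constant is optimal.
\end{theorem}

Section 2 reduces all these inequalities to one model problem, and derives
Theorems \ref{T5} and \ref{T6} from its solution. Section 3 solves the model
problem and contains the proofs of Theorems \ref{T1}--\ref{T4}.

\section{Preliminaries and auxiliary results}

The reductions in this section are essentially those of
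\cite{DDLLN,DLLNa,DLLNb}. We give proofs because we need to know the exact
function spaces and the image of the whole set of optimizers.

\subsection{A model problem}

Fix $s>0$ and $\nu\geq0$, and recall \eqref{par}. Let $\{\phi_j\}_{j\geq0}$ be an
orthonormal basis of $L^2(\Sph)$ consisting of real spherical harmonics, with
$\phi_0$ constant. Let $k(j)$ be the degree of $\phi_j$, and
$\nu_j=\nu+\gamma_{k(j)}$. For a sequence $h=(h_j)_{j\geq0}$ of functions in
$H^1_{\rm loc}(\R)$, set
\[
A(h)=\sum_j\int_\R e^{2sy}h_j^2\,dy,\quad
B(h)=\sum_j\int_\R\big(|h_j'|^2+\nu_j^2h_j^2\big)dy,\quad
P(h)=\sum_j\int_\R e^{sy}h_j^2\,dy .
\]
Let $Y=\{h:A(h)+B(h)<\infty\}$. We identify a component $h_j$ with the sequence
whose other components vanish, and write $P(\cdot,\cdot)$ for the inner product
associated with $P$. Define
\[
\delta(h)=\sqrt{A(h)B(h)}-\Lambda P(h),\qquad
\widetilde\delta(h)=\tfrac12\big(A(h)+B(h)\big)-\Lambda P(h)\geq\delta(h).
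\]
The map $T_\tau h=e^{s\tau/2}h(\cdot+\tau)$ preserves $P$, and multiplies $A$ by
$e^{-s\tau}$ and $B$ by $e^{s\tau}$. Hence it preserves $\delta$, and for $h\neq0$
\begin{equation}\label{bal}
\delta(h)=\widetilde\delta\big(T_{\tau(h)}h\big),\qquad
\tau(h):=\frac1{2s}\log\frac{A(h)}{B(h)} .
\end{equation}
With $\zeta=\frac2se^{sy}$, let $e_{j,n}$ be the positive multiple of
$\zeta^{\nu_j/s}e^{-\zeta/2}L_n^{(2\nu_j/s)}(\zeta)$, placed in the $j$-th
component, for which $P(e_{j,n})=1$. We abbreviate $e_n=e_{0,n}$ and put
\[
\mathcal E=\{\lambda T_\tau e_0:\lambda,\tau\in\R\},\qquad
d^2(h)=\inf_{h^*\in\mathcal E}P(h-h^*)=d^2(h_0)+\sum_{j\geq1}P(h_j).
\]

\begin{lemma}\label{Lmodel}
The space $Y$ consists exactly of the sums $h=\sum c_{j,n}e_{j,n}$ for which the
right-hand side of
\begin{equation}\label{diag}
\widetilde\delta(h)=\sum_{j,n\geq0}\big(\gamma_{k(j)}+sn\big)c_{j,n}^2
\end{equation}
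is finite, and \eqref{diag} holds on $Y$. Moreover, $\delta\geq0$, with equality
exactly on $\mathcal E$. The coefficient sequence of $T_\tau e_0$ in the basis
$(e_n)$ is $\kk(t)/\|\kk(t)\|$, where $t=\tanh(s\tau/2)$.
\end{lemma}

\begin{proof}
We use the classical properties of Laguerre polynomials \cite[Chapter V]{Sz}.
For fixed $j$, the functions $e=e_{j,n}$ form an orthonormal basis of
$L^2(e^{sy}dy)$ and solve
\[
-e''+(\nu_j^2+e^{2sy})e=(2\nu_j+s+2sn)e^{sy}e .
\]
If $A(h_j)+B(h_j)<\infty$, then $|h_j(y)|\leq C(1+|y|^{1/2})$, and so
$P(h_j)<\infty$. The form $A+B$ is closed on the set of such $h_j$. Since
$e_{j,n}'$ decays at least exponentially at $\pm\infty$, also when $\nu_j=0$, we
can test the equation with $h_j$ and integrate by parts. Thus the $e_{j,n}$ are a
complete system of eigenfunctions of the self-adjoint operator of this form.
Summing over $j$ gives the first assertion. The second follows from \eqref{bal}
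and \eqref{diag}.

Finally, $e_n=Cw_n^{-1/2}\zeta^{\nu/s}e^{-\zeta/2}L_n^{(q-1)}(\zeta)$ with $C$
independent of $n$. By the generating function,
\[
\sum_n\sqrt{w_n}\,t^ne_n=C(1-t)^{-q}\zeta^{\nu/s}
\exp\Big(-\frac{1+t}{1-t}\,\frac\zeta2\Big),
\]
which is a positive multiple of $T_\tau e_0$ when $e^{s\tau}=\frac{1+t}{1-t}$.
\end{proof}

The next statement will be deduced from Theorem \ref{T3} in Section 3.

\begin{proposition}\label{Pmodel}
For all $h\in Y$,
\begin{equation}\label{model}
\delta(h)\geq s\mu_q\,d^2(h_0)+\sum_{j\geq1}\gamma_{k(j)}P(h_j).
\end{equation}
Equality holds for $h=e_{j,0}$, $j\geq1$. If $h=h_0\notin\mathcal E$, equality
holds exactly when $h=\lambda T_\tau\sum_n\psi_ne_n$ for some $\lambda\neq0$ and
$\tau\in\R$, and these functions are not in $\mathcal E$. In particular, the best
constant $K$ in $\delta\geq Kd^2$ is $\min\{s\mu_q,\gamma_1\}$, and it is attained.
\end{proposition}

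\subsection{Spherical harmonics and the Hankel transform}

We need the following fact; see \cite{BDG}. For $\kappa\geq0$, the Hankel
transform
$\widetilde v(\xi)=\int_0^\infty\sqrt{\xi t}\,J_\kappa(\xi t)v(t)\,dt$ is unitary on
$L^2(0,\infty)$, and it carries the Friedrichs extension of
$-\partial_t^2+(\kappa^2-\frac14)t^{-2}$ on $C_0^\infty(0,\infty)$ to multiplication
by $\xi^2$.

\begin{lemma}\label{LJ}
Let $a>-1$, and let $s,\nu$ be as in \eqref{para}. There is a linear bijection
$\mathcal J:X_a\to Y$, which sends the $\phi_j$-component of $u$ to the $j$-th
component of $h=\mathcal Ju$, such that
\[
\big\||x|^{-a}\Delta u\big\|_2^2=A(h),\qquad
\big\||x|^{1+a}\nabla u\big\|_2^2=B(h),\qquad\|\nabla u\|_2^2=P(h).
\]
It sends $e^{\nu\tau}u(e^\tau\cdot)$ to $h(\cdot-\tau)$, and $e^{-|x|^s/s}$ to a
multiple of $e_0$. Hence $\mathcal JE_a=\mathcal E$.
\end{lemma}

\begin{proof}
In $\mathcal H=L^2(\R^N,|x|^{2a}dx)$, consider the closed form $\|\nabla u\|_2^2$ on
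$\{u\in\mathcal H\cap H^1_{\rm loc}:\nabla u\in L^2\}$. The space
$C_0^\infty(\R^N\setminus\{0\})$ is a core. Indeed, by truncation we may assume
that $u$ is bounded. We can then cut off near $0$, since a point has zero
capacity, and near infinity, since
$R^{-2}\int_{R<|x|<2R}u^2\leq CR^{-s}\|u\|^2_{\mathcal H}$; then we mollify. The
operator $L=-|x|^{-2a}\Delta$ of this form is therefore a Friedrichs extension,
in each spherical mode as well, and
\[
X_a=\{u\in\operatorname{Dom}L:|x||\nabla u|\in\mathcal H\},\quad
\big\||x|^{-a}\Delta u\big\|_2=\|Lu\|_{\mathcal H},\quad
\|\nabla u\|_2=\|L^{1/2}u\|_{\mathcal H}.
\]

Write $u=\sum_jf_j(r)\phi_j(\sigma)$, and put $t=r^{1+a}/(1+a)$ and
$v_j(t)=r^{(N-1+a)/2}f_j(r)$. This identifies the $j$-th mode of $\mathcal H$
unitarily with $L^2(0,\infty)$, and $L$ with
$-\partial_t^2+(\kappa^2-\frac14)t^{-2}$, where $\kappa=(N-2+2k(j))/s$. Using the
Hankel transform of this order, define
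\[
h_j(y)=\sqrt{s/2}\;e^{sy/4}\,\widetilde v_j(e^{sy/2}).
\]
The map $\mathcal J:u\mapsto h$ is unitary from $\mathcal H$ onto
$\bigoplus_jL^2(\R)$. It carries $L$ to multiplication by $e^{sy}$, which gives
the formulas for $A$ and $P$. It also carries the unitary group
$u\mapsto e^{\nu\tau}u(e^\tau\cdot)$ to $h\mapsto h(\cdot-\tau)$. So the
skew-adjoint generator $D=x\cdot\nabla+\nu$, with domain
$\{u\in\mathcal H:x\cdot\nabla u\in\mathcal H\}$, becomes $-\partial_y$. As
$\langle Du,u\rangle_{\mathcal H}=0$,
\[
\big\||x|^{1+a}\nabla u\big\|_2^2
=\|Du\|_{\mathcal H}^2+\nu^2\|u\|_{\mathcal H}^2+\|\nabla_{\Sph}u\|_{\mathcal H}^2=B(h),
\]
and one side is finite if and only if the other is. Since $\nu>0$, we have
$Y\subset\bigoplus_jL^2(\R)$, and hence $\mathcal JX_a=Y$.

Finally, $g=e^{-|x|^s/s}\in X_a$ satisfies $Lg=(2\nu-|x|^s)g=Dg+\nu g$. Thus
$h=\mathcal Jg$ solves $h'=(\nu-e^{sy})h$, and it is a multiple of $e_0$.
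\end{proof}

\subsection{Proofs of Theorem \ref{T5} and Theorem \ref{T6}}

\begin{proof}[Proof of Theorem \ref{T5}]
For $u\in C_0^\infty(\R^N\setminus\{0\})$, write
\[
u(r\sigma)=r^{\beta+1-N/2}\sum_jh_j(\pm\log r)\phi_j(\sigma),
\]
where $\pm$ is the sign of $\beta+1-\alpha$. In polar coordinates,
\[
\int_{\R^N}\frac{u^2}{|x|^{2\alpha}}dx=A(h),\qquad
\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2\beta}}dx=B(h),\qquad
\int_{\R^N}\frac{u^2}{|x|^{\alpha+\beta+1}}dx=P(h).
\]
Finite sequences of functions in $C_0^\infty(\R)$ are dense in $Y$. To see this,
note that $h_j'\in L^2$ implies $h_j(y)=o(|y|^{1/2})$, so that one can cut off
with $\chi(y/R)$ and mollify. Therefore $u\mapsto h$ identifies $Z$ with $Y$, and
Proposition \ref{Pmodel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $\widehat u$ be the unitary Fourier transform of $u$, normalized so that
$-\Delta$ has symbol $|\xi|^2$. As observed in \cite{DLLNb}, integration by parts
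gives
\[
\big\||x|\nabla u\big\|_2^2=\sum_{i,l}\|\partial_i(\xi_l\widehat u)\|_2^2
=\big\||\xi|\nabla\widehat u\big\|_2^2 .
\]
The map $u\mapsto v=\operatorname{Re}\widehat u-\operatorname{Im}\widehat u$ is a
bijection of the real Schwartz space. Since $\operatorname{Re}\widehat u$ is even
and $\operatorname{Im}\widehat u$ is odd, replacing $\widehat u$ by $v$ changes none
of the norms involved. The claim is thus Theorem \ref{T5} for $v$, with
$(\alpha,\beta)=(-s,-1)$ and $\nu=N/2$; the optimizers in this case are
$ce^{-\lambda|\xi|^s}$. The constant is optimal because the Schwartz functions
form a dense subspace of $Z$.
\end{proof}

\section{The optimal stability constants -- Proofs of Theorem \ref{T2},
Theorem \ref{T3}, Theorem \ref{T1} and Theorem \ref{T4}}

For $|\xi|<1$ and $1<\mu<2$, set
\[
W(\xi)=(1-\xi)^{-q}=\sum_{n\geq0}w_n\xi^n,\qquad
H(\xi)=\sum_{n\geq0}\frac{\mu}{\mu-n}w_n\xi^n .
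\]
The subscripts $o$ and $e$ denote odd and even parts, so that \eqref{mu} reads
$\max H_o/W=1$. If $0<\xi\leq\frac1{q+1}$, then $\xi\leq\frac12$, and
\begin{equation}\label{ratio}
\frac{w_{n+1}\xi^{n+1}}{w_n\xi^n}=\frac{(q+1)\xi+(n-1)\xi}{n+1}\leq\frac12
\qquad(n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We have
\[
\frac{H_o(\xi)}{W(\xi)}=\mu\,q\xi(1-\xi)^q
\Big[\frac1{\mu-1}-\sum_{n\geq3\ \rm odd}\frac{w_n\xi^{n-1}}{q(n-\mu)}\Big].
\]
The bracket is positive at $0$ and has negative derivative on $(0,1)$, while
$\xi(1-\xi)^q$ has nonpositive derivative on $[\frac1{q+1},1)$. Hence the maximum
over $[0,1)$ exists, is positive, and is attained only in $(0,\frac1{q+1})$. It is
continuous in $\mu$, and strictly decreasing because each $\mu/(\mu-n)$,
$n\geq1$, is. It tends to $\infty$ as $\mu\downarrow1$, and it is at most
$\frac{\mu}{e(\mu-1)}$, which is less than $1$ for $\mu$ close to $2$. So
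$\mu=\mu_q$ exists and is unique.

At a maximum point $p$ we have $H_o=W$ and $H_o'=W'$. Since
$\mu H_o-\xi H_o'=\mu W_o$, we get
\begin{equation}\label{rel}
H_o(p)=W(p),\qquad pW'(p)=\mu W_e(p).
\end{equation}
The second identity is \eqref{crit}. Its left-hand side increases with $p$ and its
right-hand side decreases, so $p$ is unique.

For the upper bound we may assume that $\mu\geq\frac32$, so that
$\frac\mu{3-\mu}\geq1$. Let $b=qp\in(0,1)$. The first identity in \eqref{rel} gives
$\frac{\mu b}{\mu-1}\geq W(p)+w_3p^3\geq e^b+\frac{b^3}6$. As
$b-1-\log b\geq\frac12(1-b)^2$,
\[
\frac\mu{\mu-1}\geq e+\frac e2(1-b)^2+\frac{b^2}6\geq e+\frac1{6+2/e}>2.866,
\]
and therefore $\mu<1.536$.

For the lower bounds, take $\xi=\frac1{q+1}$ and any $\mu\in(1,2)$. By
\eqref{ratio},
\[
\frac{H_o(\xi)}{W(\xi)}\geq\Big(\frac q{q+1}\Big)^{q+1}\mu
\Big[\frac1{\mu-1}-\frac1{3(3-\mu)}\Big].
\]
The right-hand side increases with $q$. It equals $\frac{52}{51}$ for
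$(q,\mu)=(1,\frac{13}{10})$, and $\frac{352}{351}$ for $(q,\mu)=(2,\frac{11}8)$.
Both numbers exceed $1$.
\end{proof}

From now on, $\mu=\mu_q$ and $p=p_q$. Define
\[
R(\xi)=W(\xi)-H(\xi)=\sum_{n\geq1}\frac n{n-\mu}w_n\xi^n,\qquad\rho=R(p).
\]
Then $R<0$ for small $\xi>0$, and
\begin{equation}\label{ode}
\big(\xi^{-\mu}R(\xi)\big)'=\xi^{-\mu}W'(\xi)>0\qquad(0<\xi<1).
\end{equation}
So $R$ has at most one zero in $(0,1)$; such a zero is simple, and $R$ is negative
before it and positive after it. Also, \eqref{rel} gives
\begin{equation}\label{rho}
\rho=-H_e(p),\qquad H(-p)=-\rho-W(p).
\end{equation}
For $0\leq z<\log\frac1p$, put
\[
R_\pm(z)=R(pe^{\pm z}),\qquad G(z)=\sqrt{W(pe^z)W(pe^{-z})}-W(p)\geq0 .
\]
The following estimate will let us move two coherent states while keeping the
product of their parameters fixed.

\begin{lemma}\label{Lkey}
Assume that $\rho>0$, and define $z_0>0$ by $R(pe^{-z_0})=0$. Then $pe^{z_0}<1$,
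and
\[
\sqrt{R_+(z)R_-(z)}<\rho-G(z)\qquad\text{for }0<z\leq z_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, the derivative of $z\mapsto e^{-\mu z}R(pe^z)$ is
\[
\omega(z)=qp\,e^{(1-\mu)z}(1-pe^z)^{-q-1},
\]
and $\omega_0:=\omega(0)=pW'(p)=\mu W_e(p)$ by \eqref{rel}. Since $(q+1)p<1$,
\begin{equation}\label{logder}
(\log\omega)'(z)=1-\mu+\frac{(q+1)p}{e^{-z}-p}\leq\frac1{e^{-z}-p}.
\end{equation}
The formula also shows that $\omega$ is log-convex.

\textbf{Step 1: a bound for $\rho$.} Let $m=w_2p^2=\frac12\,qp\,(q+1)p$. Since
$(q+1)p<1$, we have $m<\frac{1-p}2$. By \eqref{rho}, \eqref{ratio} and $\mu<1.536$,
\[
\frac\rho\mu\leq-\frac1\mu+\frac m{2-\mu}+\frac m{3(4-\mu)}
\leq-0.65+2.3\,m\leq\frac23m(1+m).
\]
The last inequality holds on $[0,\frac12]$ because the difference of its two sides
is decreasing there and vanishes at $\frac12$. As $1+m\leq W_e(p)$, we obtain
\begin{equation}\label{step1}
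\rho\leq\tfrac13(1-p)\,\omega_0 .
\end{equation}

\textbf{Step 2: a bound for $z_0$.} By \eqref{logder},
$\omega(-z)\geq\omega_0e^{-z/(1-p)}$ for $z\geq0$. Hence
\[
\rho=\int_{-z_0}^0\omega\geq(1-p)\,\omega_0\big(1-e^{-z_0/(1-p)}\big),
\]
and \eqref{step1} yields $z_0\leq(1-p)\log\frac32<0.41(1-p)$. For $z\leq z_0$ it
follows that $e^{-z}-p\geq1-z-p\geq0.59(1-p)$. In particular $pe^{z_0}<1$, and
$(\log\omega)'\leq K:=1.7/(1-p)$ on $[-z_0,z_0]$.

\textbf{Step 3: a bound for $G$.} Let $0<z\leq z_0$. By Step 2,
\[
\eta:=\frac{2(\cosh z-1)}{(1-p)^2}\leq\frac{1.02\,z^2}{(1-p)^2}<0.172 .
\]
We have $G(z)=W(p)\big[(1-p\eta)^{-q/2}-1\big]$ and $qpW(p)=(1-p)\omega_0$.
Bernoulli's inequality gives $(1-p\eta)^{q/2+1}\geq1-\eta$. So, by the mean value
theorem,
\begin{equation}\label{step3}
2G(z)\leq(1-p)\,\omega_0\frac{\eta}{1-\eta}\leq\frac{1.25\,\omega_0z^2}{1-p}.
\end{equation}

\textbf{Step 4: conclusion.} Put $I_+=\int_0^z\omega$ and $I_-=\int_{-z}^0\omega$.
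By Step 2, $I_+\leq\omega_0(e^{Kz}-1)/K$ and $I_-\geq\omega_0(1-e^{-Kz})/K$, whence
$1/I_--1/I_+\leq K/\omega_0$. By the Cauchy--Schwarz inequality and log-convexity,
$I_+I_-\geq\omega_0^2z^2$. Together with \eqref{step3} and \eqref{step1}, this gives
\[
\frac{I_+-I_-+2G}{I_+I_-}\leq\frac{1.7+1.25}{(1-p)\,\omega_0}<\frac1\rho .
\]
Since $e^{\mp\mu z}R_\pm=\rho\pm I_\pm$, we conclude that
\[
0\leq R_+R_-=\rho^2+\rho(I_+-I_-)-I_+I_-<\rho^2-2\rho G\leq(\rho-G)^2 .
\]
This chain also shows that $G<\rho/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $\|\kk(t)\|^2=W(t^2)$. Let
\[
Q(c)=\sum_{n\geq0}\Big(1-\frac n\mu\Big)c_n^2,\qquad
F_c(t)=\frac{\langle c,\kk(t)\rangle}{\sqrt{W(t^2)}},\qquad
S(c)=\sup_{|t|<1}|F_c(t)| .
\]
The infimum in \eqref{seq} equals $\|c\|^2-S(c)^2$. Thus \eqref{seq} is equivalent
to
\begin{equation}\label{QS}
Q(c)\leq S(c)^2 .
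\end{equation}
Both sides are unchanged by $c\mapsto-c$ and by $c_n\mapsto(-1)^nc_n$, so we may
assume that $c_0,c_1\geq0$.

\textbf{Step 1: test functionals.} For $t,t'\in[0,1)$ and $\theta\geq0$, set
\[
\ell=\kk(t)-\theta\kk(-t'),\qquad M=\sqrt{W(t^2)}+\theta\sqrt{W(t'^2)},\qquad
\varphi_n=\frac\mu{\mu-n}\ell_n .
\]
The bilinear form of $Q$ satisfies $Q(c,\varphi)=\langle c,\ell\rangle$, and
$|\langle c,\ell\rangle|\leq MS(c)$. Moreover,
\[
Q(\varphi)=H(t^2)+\theta^2H(t'^2)-2\theta H(-tt').
\]
Put $\Gamma=Q(\varphi)-M^2$. If $\theta=0$, then $\Gamma=-R(t^2)$. If
$t^2=pe^{-z}$ and $t'^2=pe^z$, then \eqref{rho} gives
\begin{equation}\label{Gamma}
\Gamma=-R_-(z)-\theta^2R_+(z)+2\theta\big(\rho-G(z)\big).
\end{equation}

\textbf{Step 2: a path on which $\Gamma\geq0$.} We join
$\ell=\kk(\sqrt p)-\kk(-\sqrt p)$ to $\ell=\kk(0)$ by two arcs. On the first arc
we use \eqref{Gamma}.
\begin{itemize}
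\item If $\rho\leq0$, keep $z=0$ and let $\theta$ decrease from $1$ to $0$. Then
$\Gamma=-\rho(1-\theta)^2\geq0$.
\item If $\rho>0$, let $z$ increase from $0$ to $z_0$, and take
$\theta=\sqrt{R_-/R_+}$, which goes from $1$ to $0$. Then
$\Gamma=2\theta\big(\rho-G-\sqrt{R_+R_-}\big)$. This vanishes at $z=0$ and
$z=z_0$, and it is positive in between by Lemma \ref{Lkey}.
\end{itemize}
In both cases the arc ends at $\ell=\kk(t_1)$, with $t_1>0$ and $R(t_1^2)\leq0$.
On the second arc, $\theta=0$ and $t$ decreases from $t_1$ to $0$. There
$\Gamma=-R(t^2)\geq0$, with strict inequality for $0<t<t_1$.

\textbf{Step 3: proof of \eqref{QS}.} Along the path, the vector
\[
(\varphi_0,\varphi_1)=\Big(1-\theta,\ \frac{\mu\sqrt q}{\mu-1}(t+\theta t')\Big)
\]
is continuous and never zero. It starts at a positive multiple of $(0,1)$ and ends
at $(1,0)$. Thus $c_0\varphi_1-c_1\varphi_0$ is nonnegative at the start and
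nonpositive at the end, and it vanishes at some point of the path. At that point
$(c_0,c_1)=\lambda(\varphi_0,\varphi_1)$ for some $\lambda\in\R$. Since $\mu<2$, the
form $Q$ is negative definite on the sequences whose first two entries vanish.
Therefore
\begin{equation}\label{chain}
\begin{aligned}
Q(c)&=Q(c-\lambda\varphi)+2\lambda\langle c,\ell\rangle-\lambda^2(M^2+\Gamma)\\
&\leq2|\lambda|MS(c)-\lambda^2M^2\leq S(c)^2 .
\end{aligned}
\end{equation}

\textbf{Step 4: $\kk(0)$ and $\psi$ give equality.} For $\kk(0)$, both sides of
\eqref{seq} vanish. Next, $Q(\psi)=H_o(p)=W(p)$, and
$F_\psi(t)=H_o(t\sqrt p)/\sqrt{W(t^2)}$ is odd. On $[0,1)$ we have $H_o\leq W$ by
the definition of $\mu$, and also
$-H_o\leq\frac\mu{3-\mu}W_o\leq2W_o\leq W$. Hence, by the Cauchy--Schwarz
inequality,
\[
F_\psi(t)^2\leq\frac{W(t\sqrt p)^2}{W(t^2)}\leq W(p)=Q(\psi)\qquad(0\leq t<1).
\]
So $S(\psi)^2\leq Q(\psi)$, and equality holds in \eqref{QS}.

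\textbf{Step 5: there are no other cases of equality.} Suppose that $c\neq0$ gives
equality in \eqref{chain}. Then $c=\lambda\varphi$ with $\lambda\neq0$, $\Gamma=0$,
and $|\langle c,\ell\rangle|=MS(c)$. The last condition forces $|F_\varphi|$ to be
maximal at $t$, so that $F_\varphi'(t)=0$.

Assume that the point selected in Step 3 is not an endpoint of the path. Since
$\Gamma=0$, Step 2 shows that $\ell=\kk(t)-\theta\kk(-t)$ with $t>0$, $R(t^2)=0$ and
$0\leq\theta<1$, where either $\theta=0$ or $t^2=p$. Then
\[
F_\varphi(\tau)=\frac{(1-\theta)H(t\tau)+2\theta H_o(t\tau)}{\sqrt{W(\tau^2)}} .
\]
Because $(H_o/W)'(p)=0$ and the zero of $R$ is simple,
\[
F_\varphi'(t)=t\sqrt{W(t^2)}\,\Big(\frac{(1-\theta)H+2\theta H_o}W\Big)'(t^2)
=-\frac{(1-\theta)\,t\,R'(t^2)}{\sqrt{W(t^2)}}\neq0,
\]
a contradiction. At the two endpoints, $\varphi=2\psi$ and $\varphi=\kk(0)$. The
sign changes made at the beginning preserve the lines spanned by these vectors,
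so the proof is complete.
\end{proof}

\begin{remark}\label{Rc}
It is essential that $c$ be real. For $c=(1,i,0,\dots)$ we have
$|F_c(t)|^2=(1+qt^2)(1-t^2)^q\leq1$. The squared distance from $c$ to the complex
multiples of the $\kk(t)$, $-1<t<1$, is therefore $1=\sum n|c_n|^2$. So for
complex-valued functions the radial constant is the spectral gap $s$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Pmodel}]
Each term of \eqref{model} is invariant under $T_\tau$. By \eqref{bal}, we may thus
assume that $\delta(h)=\widetilde\delta(h)$. Then \eqref{diag} gives
\[
\delta(h)\geq s\sum_nnc_{0,n}^2+\sum_{j\geq1}\gamma_{k(j)}P(h_j),
\]
with equality if $h=h_0$. By Lemma \ref{Lmodel}, $d^2(h_0)$ is the infimum in
\eqref{seq} for the sequence $(c_{0,n})_n$. Hence Theorem \ref{T3} yields
\eqref{model}, and shows that the stated condition for equality is necessary.

Conversely, let $h=e_{j,0}$ with $j\geq1$, or $h=\sum\psi_ne_n$. Then the
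right-hand side of \eqref{model} equals $\widetilde\delta(h)$, which is positive and
at least $\delta(h)$. So equality holds, and $h\notin\mathcal E$. The last assertion
follows from $d^2(h)=d^2(h_0)+\sum_{j\geq1}P(h_j)$, since $\gamma_k$ increases with
$k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{LJ} and Proposition \ref{Pmodel} give all the assertions, with $\Psi$ a
multiple of $\mathcal J^{-1}\sum\psi_ne_n$. It remains to verify \eqref{Psi}. For
radial $u\in X_a$, set
\[
(\mathcal Iu)(y)=|\Sph|^{1/2}\,r^{(N-s)/2}u'(r),\qquad r=e^y .
\]
Then $P(\mathcal Iu)=\|\nabla u\|_2^2=P(\mathcal Ju)$. The map $\mathcal I$ sends
$e^{-|x|^s/s}$ to a multiple of $e_0$, and $u(e^\tau\cdot)$ to a positive multiple
of $(\mathcal Iu)(\cdot+\tau)$. Comparing with Lemma \ref{LJ}, we see that the
isometry $\mathcal I\mathcal J^{-1}$ sends $T_\tau e_0$ to
$\varepsilon T_{-\tau}e_0$, with a sign $\varepsilon$ independent of $\tau$. In
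coefficients, it sends $\kk(t)$ to $\varepsilon\kk(-t)$. The vectors $\kk(t)$ span a
dense subspace of $\ell^2$, so it sends $e_n$ to $\varepsilon(-1)^ne_n$. Hence
$\mathcal I\Psi$ is a multiple of $\sum\psi_ne_n$. Since $\nu-\frac{N-s}2=s-1$, this
is \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $h=\mathcal Ju$. We may assume that $h\notin\mathcal E$ and, after a dilation,
that $\tau(h)=0$. For $\lambda\in\R$, put $v_\lambda=h-\lambda e_0\neq0$. By
\eqref{diag},
\begin{equation}\label{mono}
\delta(v_\lambda)\leq\widetilde\delta(v_\lambda)=\widetilde\delta(h)=\delta(h).
\end{equation}
We choose $\lambda$ so that $v_\lambda$ is orthogonal to the optimizer at its own
scale. The function
\[
f(\lambda)=P\big(T_{\tau(v_\lambda)}v_\lambda,\,e_0\big)
\]
is continuous. We have $\tau(e_0)=0$, because
$\delta(e_0)=\widetilde\delta(e_0)=0$. As $|\lambda|\to\infty$, we have
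$v_\lambda/\lambda\to-e_0$ in $Y$, so that $\tau(v_\lambda)\to0$ and
$f(\lambda)/\lambda\to-1$. Hence $f(\lambda)=0$ for some $\lambda$.

For this $\lambda$, write $v=v_\lambda$. By \eqref{bal} and \eqref{diag},
$\delta(v)\geq\gamma P(v)$, that is, $\sqrt{A(v)B(v)}\geq(\Lambda+\gamma)P(v)$. With
\eqref{mono}, we get
\[
\delta(h)\geq\sqrt{A(v)B(v)}-\Lambda P(v)
\geq\frac\gamma{\Lambda+\gamma}\sqrt{A(v)B(v)}\geq\gamma P(v).
\]
This is \eqref{energy} with $u^*=\lambda\mathcal J^{-1}e_0$.

If $a\geq a_*(N)$, then $\gamma=\gamma_1$. Take $h=e_{j,0}$ with $k(j)=1$, so that
$\delta(h)=\gamma_1$. Every $h^*\in\mathcal E$ lies in a different component, and
therefore
\[
\sqrt{A(h-h^*)B(h-h^*)}\geq\sqrt{A(h)B(h)}=\Lambda+\gamma_1 .
\]
Thus the constant $\gamma_1/(\Lambda+\gamma_1)$ cannot be increased.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE91} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality},
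J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL85} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder
terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, \emph{Homogeneous
Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011), 547--590.

\bibitem{CC09} F. Catrina and D. G. Costa, \emph{Sharp weighted-norm inequalities
for functions with compact support in $\R^N\setminus\{0\}$}, J. Differential
Equations 246 (2009), 164--182.

\bibitem{CFL22} C. Cazacu, J. Flynn and N. Lam, \emph{Sharp second order
uncertainty principles}, J. Funct. Anal. 283 (2022).

\bibitem{CFL23} C. Cazacu, J. Flynn and N. Lam, \emph{Caffarelli--Kohn--Nirenberg
inequalities for curl-free vector fields and second order derivatives}, Calc. Var.
Partial Differential Equations 62 (2023).

\bibitem{CFLL24} C. Cazacu, J. Flynn, N. Lam and G. Lu,
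\emph{Caffarelli--Kohn--Nirenberg identities, inequalities and their stabilities},
J. Math. Pures Appl. 182 (2024).

\bibitem{Chen} X.-P. Chen, \emph{Sharp stability for the second-order weighted
Heisenberg Uncertainty Principle with explicit stability constants and
optimizers}, arXiv:2609.29170.

\bibitem{DDLLN} A. X. Do, A. T. Duong, N. Lam, G. Lu and V. H. Nguyen,
\emph{Optimal stability hierarchies of the Heisenberg Uncertainty Principle for
solenoidal fields and of the second order Caffarelli--Kohn--Nirenberg
inequalities}, arXiv:2609.31579.

\bibitem{DLL} A. X. Do, N. Lam and G. Lu, \emph{Sharp stability of the Heisenberg
Uncertainty Principle: Second-order and curl-free field cases}, arXiv:2505.02758.

\bibitem{DLLNa} A. X. Do, N. Lam, G. Lu and V. H. Nguyen,
\emph{Caffarelli--Kohn--Nirenberg and weighted Gaussian Poincar\'e inequalities: a
complete characterization of sharp $L^2$ stability and $L^p$ extensions},
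arXiv:2606.08939.

\bibitem{DLLNb} A. X. Do, N. Lam, G. Lu and V. H. Nguyen, \emph{A Fourier approach
to the sharp stability of Heisenberg Uncertainty Principles of higher and
fractional orders: a new perspective}, arXiv:2609.31949.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss,
\emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal
dimensional dependence}, Camb. J. Math. 13 (2025).

\bibitem{DN25} A. T. Duong and V. H. Nguyen, \emph{On the stability estimate for
the sharp second order uncertainty principle}, Calc. Var. Partial Differential
Equations 64 (2025).

\bibitem{DN26} A. T. Duong and V. H. Nguyen, \emph{The weighted
$L^2$-Caffarelli--Kohn--Nirenberg inequalities for the curl-free vector fields and
second order derivatives: The sharp constants and stability estimates},
arXiv:2606.25692.

\bibitem{F21} M. Fathi, \emph{A short proof of quantitative stability for the
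Heisenberg--Pauli--Weyl inequality}, Nonlinear Anal. 210 (2021).

\bibitem{Frank} R. L. Frank, \emph{Sharp inequalities for coherent states and their
optimizers}, arXiv:2210.14798.

\bibitem{HY25} X. Huang and D. Ye, \emph{On sharp Heisenberg Uncertainty Principle
and the stability}, arXiv:2510.00453.

\bibitem{Kon23} T. K\"onig, \emph{On the sharp constant in the Bianchi--Egnell
stability inequality}, Bull. Lond. Math. Soc. 55 (2023).

\bibitem{MV21} S. McCurdy and R. Venkatraman, \emph{Quantitative stability for the
Heisenberg--Pauli--Weyl inequality}, Nonlinear Anal. 202 (2021).

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.
Colloq. Publ. 23, 1975.

\end{thebibliography}
\end{document}
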